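\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Ball}{\mathbb{B}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\Hf}{\mathcal{H}}
\newcommand{\Kf}{\mathcal{K}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\divv}{div}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Sharing pizza with an arbitrary hyperplane arrangement}
\author{Claude}
\date{Autonomous unpublished manuscript}

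\begin{abstract}
We prove a Pizza Theorem that requires no symmetry. Let $\Hf$ be any central
arrangement of $N$ hyperplanes in $\R^n$. We attach an explicit positive weight
to each chamber and show that, if $N-n$ is a positive even integer, then the
weighted alternating sum of the volumes of the slices vanishes for every ball
containing the origin. For no other value of $N$ do such weights exist. Our main
tool is a closed formula for the weighted sum, valid for all $N$ and $n$. We then
prove that the weights are all equal if and only if $\Hf$ is a Coxeter
arrangement. Thus the Pizza Theorem of Ehrenborg, Morel and Readdy for balls is
exactly the case of constant weights, and it has a converse: the Coxeter
arrangements are the only ones that share every such ball equally using the
minimum number $n+2$ of cuts. Finally, we answer two questions of these authors.
If the Coxeter group does not contain $-\id$, then their theorem does not extend
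to all intrinsic volumes and has no proof by dissection.
\end{abstract}

\maketitle

\section{Introduction}

Four equally spaced lines through an arbitrary point of a disc cut it into eight
slices, and two people who take alternate slices receive the same area. This is
the Pizza Theorem of Upton~\cite{Upton} and Goldberg~\cite{Goldberg}. It remains
true for any larger even number of equally spaced lines, and it has dissection
proofs due to Carter and Wagon~\cite{CW} and Frederickson~\cite{Fred}. Mabry and
Deiermann~\cite{MD} settled the case of an odd number of lines.

Ehrenborg, Morel and Readdy~\cite{EMR} carried the theorem to higher dimensions.
For a central arrangement $\Hf$ of $N$ hyperplanes in an $n$-dimensional inner
product space $V$, they study the \emph{pizza quantity}
$P(\Hf,K)=\sum_T(-1)^T\Vol(K\cap T)$, where $T$ runs over the chambers and the
sign changes across each wall. They show that it vanishes for every ball
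$K=\Ball(a,R)$ containing the origin, provided that $\Hf$ is a Coxeter
arrangement and $N-n$ is positive and even. Brailov~\cite{Brailov} obtained type
$B_n$ independently. The theorem extends to arrangements that contain a large
enough Coxeter subarrangement and are stable under its
group~\cite[Theorem~7.6]{EMR}. Later work treats dissections~\cite{EMR2}, the
sign of the pizza quantity when $N-n$ is odd~\cite{Ehr}, and sharing among more
people~\cite{Ehr4}.

In all of these results the cancellation comes from a reflection group. We show
that the group is not needed. For instance, cut a disc by four lines through any
of its points, in the directions $0^\circ$, $60^\circ$, $90^\circ$ and
$120^\circ$. The areas of the slices, in cyclic order, always satisfy
\begin{equation}
S_1-3S_2+3S_3-S_4+S_5-3S_6+3S_7-S_8=0.
\label{eq_1331}
\end{equation}
In general, let $e_1,\ldots,e_N$ be the unit normal vectors of the hyperplanes,
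each one pointing to the side that contains the chamber $T$. We define the
\emph{canonical weight} of $T$ to be the $N$-dimensional volume
\begin{equation}
w_T=\Vol\bigl\{t\in\R_{>0}^N:\|t_1e_1+\cdots+t_Ne_N\|\leq1\bigr\},
\label{eq_weight}
\end{equation}
and we set $P_w(\Hf,K)=\sum_T(-1)^T\,w_T\Vol(K\cap T)$. Our main result is the
following.

\begin{theorem}
\label{thm_main}
Let $\Hf$ be any central arrangement of $N\geq1$ hyperplanes in an
$n$-dimensional inner product space, and let $R\geq\|a\|$.
\begin{itemize}
\item[(i)] If $N-n$ is positive and even then $P_w(\Hf,\Ball(a,R))=0$.
\item[(ii)] If $N-n$ is positive and odd then $P_w(\Hf,\Ball(a,R))=O(R^{n-N})$
as $R\to\infty$ with $a$ fixed.
\item[(iii)] If $N=n$ then $P_w(\Hf,\Ball(a,R))$ does not depend on $R$.
\end{itemize}
Conversely, suppose that positive numbers $u_T$ satisfy
$\sum_T(-1)^Tu_T\Vol(K\cap T)=0$ for every ball $K$ containing the origin. Then
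$N-n$ is positive and even, and if $N=n+2$ then the $u_T$ are proportional to the
canonical weights.
\end{theorem}

Statements (i)--(iii) are read off from one closed formula; see
Theorem~\ref{thm_formula}. It contains the factor $1/\Gamma(1+(n-N)/2)$, so the
Pizza Theorem reflects the poles of the Gamma function. The canonical weights of
a Coxeter arrangement are equal, and hence Theorem~\ref{thm_main} contains
\cite[Theorem~1.1]{EMR}. Our second result shows that this is the only way in
which they can be equal.

\begin{theorem}
\label{thm_Coxeter}
For a central arrangement $\Hf$ of $N\geq1$ hyperplanes the following statements
are equivalent:
\begin{itemize}
\item[(a)] $\Hf$ is a Coxeter arrangement.
\item[(b)] All chambers have the same canonical weight.
\item[(c)] $\sum_T(-1)^T\int_{T\cap\Ball(0,1)}q(x)\,dx=0$ for every polynomial
$q$ of degree less than $N$.
\end{itemize}
In particular, if $N=n+2$ then $P(\Hf,K)$ vanishes for all balls $K$ containing
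the origin if and only if $\Hf$ is a Coxeter arrangement.
\end{theorem}

By Theorem~\ref{thm_main} it is impossible to use fewer than $n+2$ cuts. Chen and
Wang~\cite{ChenWang} recently gave a different metric characterization of Coxeter
arrangements, by the equality of the solid angles of the chambers.

Suppose that $\Hf$ is a Coxeter arrangement with $N>n$ whose group $W$ contains
$-\id$. Then the Pizza Theorem has a dissection proof and holds for all intrinsic
volumes~\cite{EMR2}. For the remaining Coxeter arrangements with $N-n$ positive
and even, such as $A_4$, $A_5$ and $E_6$, the question about intrinsic volumes is
raised in \cite[Section~9]{EMR} and the one about dissections in
\cite[Section~1]{EMR2}. Both have a negative answer in every such case.

\begin{theorem}
\label{thm_negative}
Let $\Hf$ be a Coxeter arrangement such that $N-n$ is positive and even and
$-\id\notin W$.
\begin{itemize}
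\item[(i)] There is a ball containing the origin for which the alternating sum of
the first intrinsic volumes (equivalently, the mean widths) of the slices is not
zero.
\item[(ii)] For almost every $a$ and every $R\geq\|a\|$, the positive slices of
$\Ball(a,R)$ cannot be cut into finitely many convex pieces and reassembled by
isometries into the negative slices, even up to sets of measure zero.
\end{itemize}
\end{theorem}

In Section~\ref{sec_weightings} we introduce weightings of the chambers and
express fairness in terms of their moments. In Section~\ref{sec_canonical} we
compute the Gaussian integrals of the canonical weighting, and in
Section~\ref{sec_formula} we pass from Gaussians to balls.
Section~\ref{sec_unique} shows that the weights are unique and completes the
proof of Theorem~\ref{thm_main}. Section~\ref{sec_Coxeter} contains the proof of
Theorem~\ref{thm_Coxeter}, and Sections~\ref{sec_intrinsic}
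and~\ref{sec_dissection} that of Theorem~\ref{thm_negative}. We close in
Section~\ref{sec_concluding} with sharing among more than two people and with
some open questions.

\section{Weightings and their moments}
\label{sec_weightings}

Let $V$ be a real vector space of dimension $n\geq1$ with inner product
$(\cdot,\cdot)$ and unit sphere $\Sph$. Let $E$ be a set of $N\geq1$ pairwise
nonparallel unit vectors, and let $\Hf$ consist of the hyperplanes
$H_e=e^\perp$ for $e\in E$. We do not assume that $E$ spans $V$. Chambers are
open, and we assume that all the forms $(x,e)$ are positive on one of them, the
base chamber. Write $\epsilon_e(T)$ for the sign of $(x,e)$ on the chamber $T$,
so that $(-1)^T=\prod_{e\in E}\epsilon_e(T)$. For $I\subseteq E$ set
$Q_I(x)=\prod_{e\in I}(x,e)$, and let $Q=Q_E$. The arrangement is a
\emph{Coxeter arrangement} if it is stable under the orthogonal reflection $s_e$
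in $H_e$ for every $e\in E$. These reflections then generate a finite group $W$,
which acts simply transitively on the chambers.

Let $\gamma(x)=(2\pi)^{-n/2}e^{-\|x\|^2/2}$ be the Gaussian density.

\begin{definition}
A \emph{weighting} is a real function $c$ on the complement of $\Hf$ that is
constant on each chamber. We write $P(c,K)=\int_Kc(x)\,dx$, and we call $c$
\emph{fair} if $P(c,\Ball(a,R))=0$ whenever $R\geq\|a\|$. For a polynomial $q$ we
write $\langle c,q\rangle=\int_V c\,q\,\gamma\,dx$. The \emph{order} of $c$ is
the smallest degree of a polynomial $q$ such that $\langle c,q\rangle\neq0$.
\end{definition}

The weighting $\sigma=\sgn Q$ gives the usual pizza quantity
$P(\Hf,K)=P(\sigma,K)$. If $q$ is homogeneous then $\langle c,q\rangle$ is a
positive multiple of the integral of $cq$ over the unit sphere, and also of its
integral over the unit ball. Since powers of linear forms span the homogeneous
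polynomials, the order of $c$ is the least $k$ for which the \emph{moment}
\[
M_k(c;a)=\int_{\Sph}c(u)\,(a,u)^k\,du
\]
is not identically zero as a function of $a$. By the Weierstrass approximation
theorem, only the zero weighting has infinite order.

\begin{lemma}
\label{lem_series}
There are constants $\beta_k$, depending only on $n$, such that for every
weighting $c$ and all $R^2>2\|a\|^2$ we have
\[
P(c,\Ball(a,R))=\frac1n\sum_{k\geq0}\beta_k\,
\bigl(R^2-\|a\|^2\bigr)^{(n-k)/2}\,M_k(c;a).
\]
The constant $\beta_k$ is zero if and only if $k-n$ is positive and even.
\end{lemma}

\begin{proof}
Let $s=R^2-\|a\|^2$. Polar coordinates at the origin give, for all $s\geq0$,
\begin{equation}
P(c,\Ball(a,R))=\frac1n\int_{\Sph}c(u)
\Bigl((a,u)+\sqrt{s+(a,u)^2}\Bigr)^n\,du.
\label{eq_polar}
\end{equation}
Now insert the expansion
$y(\tau)=(\tau+\sqrt{1+\tau^2})^n=\sum_k\beta_k\tau^k$, which is valid for
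$|\tau|<1$. We have $\beta_0=1$ and $\beta_1=n$. The equation
$(1+\tau^2)y''+\tau y'=n^2y$ gives $(k+1)(k+2)\beta_{k+2}=(n^2-k^2)\beta_k$, and
the last statement follows.
\end{proof}

\begin{proposition}
\label{prop_fair}
A weighting $c$ is fair if and only if $c(-x)=(-1)^nc(x)$ and the order of $c$ is
greater than $n$. The order is then at least $n+2$.
\end{proposition}

\begin{proof}
If $c$ is fair then Lemma~\ref{lem_series} gives $\beta_kM_k(c;a)=0$ for all $k$
and $a$. Hence $M_k$ vanishes for $k\leq n$ and for all $k\not\equiv n\bmod2$. In
particular the order is at least $n+2$, and all the moments of the weighting
$c(x)-(-1)^nc(-x)$ vanish, so this weighting is zero.

Conversely, assume the two conditions. Averaging~\eqref{eq_polar} over
$u\mapsto-u$ replaces the $n$th power by the mean of the two quantities
$\bigl((a,u)\pm\sqrt{s+(a,u)^2}\bigr)^n$. This mean is a polynomial in $u$ of
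degree at most $n$, so the integral is zero.
\end{proof}

The polynomial behavior used in the last step also follows from
\cite[Theorem~7.4]{EMR}.

\section{The canonical weighting}
\label{sec_canonical}

Define $A:\R^E\to V$ by $At=\sum_{e\in E}t_e\,e$. To a chamber $T$ we associate
the orthant
\[
O_T=\{t\in\R^E:\epsilon_e(T)\,t_e>0\text{ for all }e\in E\}.
\]
Then~\eqref{eq_weight} reads $w_T=\Vol\{t\in O_T:\|At\|\leq1\}$. For $x\in T$ and
$t\in O_T$ we have
\begin{equation}
(x,At)=\sum_{e\in E}|t_e|\cdot|(x,e)|.
\label{eq_positive}
\end{equation}
Fixing $x$, we see that $\|At\|/\|t\|$ is bounded away from zero on $O_T$. Hence
$0<w_T<\infty$. By homogeneity,
\begin{equation}
\int_{O_T}e^{-\|At\|^2/2}\,dt=C_N\,w_T,
\qquad\text{where }C_N=2^{N/2}\,\Gamma(N/2+1).
\label{eq_gauss_weight}
\end{equation}

\begin{definition}
The \emph{canonical weighting} is $\omega=\sum_T(-1)^Tw_T\one_T$, so that
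$P_w(\Hf,K)=P(\omega,K)$. For $a\in V$ and a chamber $T$ we set
\[
Z_T(a)=\{t\in O_T:a-At\in T\}.
\]
\end{definition}

If $t\in Z_T(a)$ then $(a-At,At)\geq0$ by~\eqref{eq_positive}. Therefore
\begin{equation}
\|At\|\leq\|a\|\qquad\text{for all }t\in Z_T(a).
\label{eq_small}
\end{equation}
Thus $Z_T(a)$ is an open convex polytope, possibly empty, of volume at most
$w_T\|a\|^N$. It satisfies $Z_T(\lambda a)=\lambda Z_T(a)$ for $\lambda>0$.

For a Schwartz function $\Psi(x,y)$ on $V\times V$ define
\[
\Kf(\Psi)=\sum_T(-1)^T\int_T\int_{O_T}\Psi(x,At)\,dt\,dx.
\]
By the lower bound on $\|At\|/\|t\|$, this is a continuous linear functional on
the Schwartz space. In orthonormal coordinates let
$D=\sum_{j=1}^n\partial^2/\partial x_j\partial y_j$. The next lemma is the source
of all the cancellation. Like \cite[Theorem~3.4]{EMR}, it uses the divergence
theorem to pass to the walls.

\begin{lemma}
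\label{lem_walls}
For every Schwartz function $\Psi$ we have $\Kf(D\Psi)=0$.
\end{lemma}

\begin{proof}
We have $D\Psi=\divv_x(\nabla_y\Psi)$. Along a facet $F\subseteq H_e$ of the
chamber $T$, the outer normal is $-\epsilon_e(T)\,e$. Furthermore,
$(e,\nabla_y\Psi(x,At))$ is the derivative of $\Psi(x,At)$ with respect to $t_e$.
The divergence theorem in the variable $x$ therefore gives
\[
\Kf(D\Psi)=-\sum_{T}\ \sum_{F}(-1)^T\epsilon_e(T)
\int_F\int_{O_T}\frac{\partial}{\partial t_e}\bigl[\Psi(x,At)\bigr]\,dt\,dx,
\]
where $F$ runs over the facets of $T$ and $e$ is determined by $F\subseteq H_e$.
Each $F$ is a facet of exactly two chambers $T$ and $T'$, and their signs differ
only at $e$. Hence $(-1)^T\epsilon_e(T)=(-1)^{T'}\epsilon_e(T')$, and the two
terms combine into one integral over $O_T\cup O_{T'}$. In this union $t_e$ ranges
over the whole real line, apart from the value $0$, independently of the other
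coordinates. Since $\Psi(x,At)\to0$ as $t_e\to\pm\infty$, the integral with
respect to $t_e$ is zero.
\end{proof}

\begin{theorem}
\label{thm_gauss}
For every $a\in V$ we have
\begin{equation}
C_N\int_V\omega(x)\,\gamma(x-a)\,dx
=\sum_T(-1)^T\int_{Z_T(a)}e^{-\|At\|^2/2}\,dt.
\label{eq_gauss}
\end{equation}
\end{theorem}

\begin{proof}
Let $\phi$ be a Schwartz function on $V$. For $0\leq\mu\leq1$ let $\phi_\mu$ be
the function with Fourier transform
$e^{-(1-\mu^2)\|\xi\|^2/2}\,\widehat\phi(\xi)$. This is a smooth path in the
Schwartz space with
\[
\phi_0=\phi*\gamma,\qquad\phi_1=\phi,\qquad
\frac{\partial\phi_\mu}{\partial\mu}=-\mu\,\Delta\phi_\mu.
\]
Set $\Psi_\mu(x,y)=\phi_\mu(x+\mu y)\,e^{-\|y\|^2/2}$, which is a smooth path of
Schwartz functions on $V\times V$. Direct differentiation yields
\[
D\Psi_\mu=\Bigl(\mu\,\Delta\phi_\mu(x+\mu y)
-\bigl(y,\nabla\phi_\mu(x+\mu y)\bigr)\Bigr)e^{-\|y\|^2/2}
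=-\frac{\partial\Psi_\mu}{\partial\mu}.
\]
By Lemma~\ref{lem_walls} the number $\Kf(\Psi_\mu)$ does not depend on $\mu$. At
$\mu=0$, equation~\eqref{eq_gauss_weight} gives
\[
\Kf(\Psi_0)=C_N\int_V\omega(x)\,(\phi*\gamma)(x)\,dx
=\int_V\phi(a)\cdot C_N\int_V\omega(x)\,\gamma(x-a)\,dx\,da.
\]
At $\mu=1$, the substitution $a=x+At$ gives
\[
\Kf(\Psi_1)=\int_V\phi(a)\sum_T(-1)^T\int_{Z_T(a)}e^{-\|At\|^2/2}\,dt\,da.
\]
As $\phi$ is arbitrary, \eqref{eq_gauss} holds for almost every $a$. Both sides
are continuous in $a$. For the right-hand side this follows from dominated
convergence, because for each $a$ the set of $t$ such that $a-At$ lies on a
hyperplane of $\Hf$ has measure zero.
\end{proof}

\begin{corollary}
\label{cor_order}
The canonical weighting has order exactly $N$.
\end{corollary}

\begin{proof}
The right-hand side of~\eqref{eq_gauss} is $O(\|a\|^N)$ as $a\to0$, and
\[
e^{\|a\|^2/2}\int_V\omega(x)\,\gamma(x-a)\,dx
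=\sum_{k\geq0}\frac1{k!}\,\bigl\langle\omega,(a,\cdot)^k\bigr\rangle.
\]
Hence the terms with $k<N$ vanish. On the other hand
$\langle\omega,Q\rangle>0$, since $\omega Q$ is positive on every chamber.
\end{proof}

\begin{remark}
Mart\'{\i}nez and Ortega-Moreno~\cite{MO} attach positive weights to the extremal
points of $Q$ on the sphere and obtain vanishing sums from the Euler--Jacobi
theorem. Related identities underlie the proof of the Gaussian product inequality
by Ouimet and Greaves~\cite{OG}. Corollary~\ref{cor_order} is a statement of the
same kind, with integrals over chambers in place of values at points. We also
note that the image under $A$ of Lebesgue measure on $O_T$ is the multivariate
spline studied in~\cite{DP}.
\end{remark}

\section{A closed formula for the ball}
\label{sec_formula}

\begin{theorem}
\label{thm_formula}
Let $\Hf$ be any central arrangement of $N\geq1$ hyperplanes in $V$, and let
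$\nu=(n-N)/2$. For all $R>\|a\|$ we have
\[
P_w(\Hf,\Ball(a,R))=
\frac{\pi^{n/2}}{\Gamma(N/2+1)\,\Gamma(\nu+1)}
\sum_T(-1)^T\int_{Z_T(a)}\bigl(R^2-\|At\|^2\bigr)^{\nu}\,dt,
\]
where $1/\Gamma$ is zero at the nonpositive integers.
\end{theorem}

\begin{proof}
Fix $a$, and set $C=\pi^{n/2}/\Gamma(N/2+1)$ and $p(s)=P(\omega,\Ball(a,\sqrt s))$
for $s\geq0$. Let $m$ be the image of the signed measure
$\sum_T(-1)^T\one_{Z_T(a)}\,dt$ under the map $t\mapsto\|At\|^2$.
By~\eqref{eq_small}, it is a finite signed measure supported on $[0,\|a\|^2]$.

Let $\lambda>0$. Apply Theorem~\ref{thm_gauss} at the point $\sqrt{2\lambda}\,a$
and rescale both $x$ and $t$ by $\sqrt{2\lambda}$. This gives the second equality
in
\[
\lambda\int_0^\infty p(s)\,e^{-\lambda s}\,ds
=\int_V\omega(x)\,e^{-\lambda\|x-a\|^2}\,dx
=C\,\lambda^{-\nu}\int e^{-\lambda b}\,dm(b),
\]
and the first one is Fubini's theorem. Choose an integer $j\geq1$ with $\nu+j>0$,
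and let $p_j$ be the $j$-fold integral of $p$ from $0$. Its Laplace transform is
$C\lambda^{-\nu-j-1}\int e^{-\lambda b}\,dm(b)$. A continuous function of
polynomial growth is determined by its Laplace transform, so
\[
p_j(s)=\frac{C}{\Gamma(\nu+j+1)}\int\max(s-b,0)^{\nu+j}\,dm(b).
\]
Now differentiate $j$ times in the range $s>\|a\|^2$, and use the identity
$(\nu+j)\cdots(\nu+1)/\Gamma(\nu+j+1)=1/\Gamma(\nu+1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_main}, statements (i)--(iii)]
By continuity we may assume that $R>\|a\|$. In case~(i) the number $\nu$ is a
negative integer, so the constant in Theorem~\ref{thm_formula} is zero. In
case~(ii) the integrand is $O(R^{2\nu})$, and in case~(iii) it equals $1$.
\end{proof}

\begin{example}
Let $E$ be the standard basis of $\R^n$. Then $w_T=2^{-n}\Vol(\Ball(0,1))$, and
$Z_T(a)$ is the box with opposite corners $0$ and $a$ if $a\in T$, and is empty
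otherwise. We recover the value $P(\Hf,\Ball(a,R))=2^na_1\cdots a_n$
of~\cite{EMR}.
\end{example}

\begin{example}
Let $n=2$ and $N\geq2$. Suppose that $T$ and $T'$ are adjacent along the line
$H_e$, and let $\theta_{ef}$ be the angle between $H_e$ and $H_f$. Computing the
volume of $\{t\in O_T\cup O_{T'}:\|At\|\leq1\}$ by integrating first over $t_e$,
we find
\[
w_T+w_{T'}=\frac{2}{(N-2)!\,\prod_{f\neq e}\sin\theta_{ef}}
\int_0^1s^{N-2}\sqrt{1-s^2}\,ds.
\]
By Corollary~\ref{cor_order}, the sum of $(-1)^Tw_T$ times the angle of $T$ is
zero. These relations determine the weights. For the directions $0^\circ$,
$60^\circ$, $90^\circ$, $120^\circ$ the products of sines are $3/4$, $3/8$,
$1/4$, $3/8$, and we obtain equation~\eqref{eq_1331}.
\end{example}

\section{Uniqueness of the weights}
\label{sec_unique}

Let $\theta$ be a polynomial vector field that is tangent to every hyperplane of
$\Hf$. The field $\gamma\theta$ has no flux through the walls, so its divergence
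has integral zero over each chamber. Thus every weighting $c$ satisfies
\begin{equation}
\bigl\langle c,(\theta(x),x)\bigr\rangle=\langle c,\divv\theta\rangle.
\label{eq_tangent}
\end{equation}

\begin{lemma}
\label{lem_step}
Let $c$ be a weighting of order at least $d$. If $\langle c,Q_I\rangle=0$ for
every subset $I\subseteq E$ of cardinality $d$, then $c$ has order at least
$d+1$.
\end{lemma}

\begin{proof}
We show that $\langle c,p\,Q_I\rangle=0$ whenever $p$ is homogeneous and
$\deg p+|I|=d$. The case $I=\varnothing$ is the lemma. We use induction on
$\deg p$, the case $\deg p=0$ being the hypothesis.

The space $V$ is spanned by $E-I$ together with its orthogonal complement. By
linearity we may therefore assume that $p(x)=(x,v)\,p_1(x)$, where either
$v\in E-I$ or $v$ is orthogonal to $E-I$. In the first case
$p\,Q_I=p_1Q_{I\cup\{v\}}$ and the induction hypothesis applies. In the second
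case the field $\theta=p_1Q_I\cdot v$ vanishes on $H_e$ for $e\in I$ and is
parallel to $H_e$ for $e\notin I$. By~\eqref{eq_tangent} we have
$\langle c,p\,Q_I\rangle=\langle c,\divv\theta\rangle$, and this is zero because
$\divv\theta$ has degree less than $d$.
\end{proof}

\begin{theorem}
\label{thm_unique}
Every weighting of order at least $N$ is a scalar multiple of $\omega$.
\end{theorem}

\begin{proof}
Let $c$ have order at least $N$. After subtracting a multiple of $\omega$ we may
assume that $\langle c,Q\rangle=0$. The hypothesis of Lemma~\ref{lem_step} then
holds for $d=N$, and the condition on subsets is vacuous for $d>N$. So $c$ has
infinite order, that is, $c=0$.
\end{proof}

\begin{remark}
The polynomials $(\theta(x),x)$ in~\eqref{eq_tangent} form the Solomon--Terao
ideal of~\cite{AMMN}. The argument above amounts to the fact that the quotient by
this ideal vanishes above degree $N$ and is spanned by $Q$ in degree $N$. Cai,
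Chen, Zeng and Zhang~\cite{CCZZ} determined this top degree component in greater
generality.
\end{remark}

\begin{proof}[End of the proof of Theorem~\ref{thm_main}]
Suppose that $c=\sum_T(-1)^Tu_T\one_T$ is fair, with all $u_T>0$. The signs of
$c(x)$ and $c(-x)$ differ by the factor $(-1)^N$, so $N\equiv n\bmod2$ by
Proposition~\ref{prop_fair}. The order of $c$ is at least $n+2$ by the same
proposition, and it is at most $N$ since $\langle c,Q\rangle>0$. Hence
$N\geq n+2$. If equality holds then Theorem~\ref{thm_unique} applies.
\end{proof}

\section{A characterization of Coxeter arrangements}
\label{sec_Coxeter}

Condition~(c) of Theorem~\ref{thm_Coxeter} says that $\sigma$ has order at least
$N$. We test it against one polynomial for each hyperplane.

\begin{lemma}
\label{lem_reflection}
For $e\in E$ the function $q_e(x)=\bigl(Q(x)+Q(s_ex)\bigr)/(x,e)^2$ is a
polynomial of degree less than $N$. We have $\langle\sigma,q_e\rangle\geq0$, and
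if equality holds then $s_e(\Hf)=\Hf$.
\end{lemma}

\begin{proof}
The numerator is invariant under $s_e$ and vanishes on $H_e$. So it is even in
the coordinate $(x,e)$ and is divisible by $(x,e)^2$. As $q_e$ and $\gamma$ are
invariant under $s_e$, we obtain
\[
2\,\langle\sigma,q_e\rangle=\int_V
\frac{\bigl(\sgn Q(x)+\sgn Q(s_ex)\bigr)\bigl(Q(x)+Q(s_ex)\bigr)}{(x,e)^2}
\,\gamma(x)\,dx.
\]
The integrand is zero where $Q(x)$ and $Q(s_ex)$ have opposite signs, and
positive where they have the same sign. So the integral is nonnegative, and it
vanishes only if $\sigma\circ s_e=-\sigma$ almost everywhere. The hyperplanes of
$\Hf$ are exactly those across which $\sigma$ changes sign, so in that case $s_e$
permutes them.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_Coxeter}]
Assume~(a). An element of $W$ that sends $T$ to $T'$ sends the set
$\{\epsilon_e(T)\,e:e\in E\}$ onto the corresponding set for $T'$. Hence
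$w_T=w_{T'}$, which is~(b). If (b) holds then $\sigma$ is a multiple of $\omega$,
and (c) follows from Corollary~\ref{cor_order}. If (c) holds then
$\langle\sigma,q_e\rangle=0$ for all $e\in E$, and Lemma~\ref{lem_reflection}
gives~(a). For $N=n+2$, Theorem~\ref{thm_main} shows that $\sigma$ is fair if and
only if (b) holds.
\end{proof}

The other two parts of Theorem~\ref{thm_main} have converses as well.

\begin{corollary}
If $N=n$ then $\Hf$ is a Coxeter arrangement if and only if, for every $a$, the
quantity $P(\Hf,\Ball(a,R))$ is independent of $R\geq\|a\|$. If $N-n$ is positive
and odd then $\Hf$ is a Coxeter arrangement if and only if, for every $a$, this
quantity is $O(R^{n-N})$ as $R\to\infty$.
\end{corollary}

\begin{proof}
Coxeter arrangements have these properties by Theorems~\ref{thm_main}
and~\ref{thm_Coxeter}. Conversely, in both cases the pizza quantity is
$O(R^{n-N})$, so Lemma~\ref{lem_series} gives $\beta_kM_k(\sigma;a)=0$ for $k<N$.
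If $k<N$ and $k\equiv N\bmod2$ then $\beta_k\neq0$. If $k\not\equiv N\bmod2$ then
$M_k(\sigma;a)=0$, since $\sigma(-x)=(-1)^N\sigma(x)$. Thus $\sigma$ has order at
least $N$.
\end{proof}

\begin{example}
The condition $N=n+2$ in Theorem~\ref{thm_Coxeter} cannot be relaxed. Let
$n\geq2$ and $N\geq n+4$ with $N\equiv n\bmod2$. For $0<r<1$ consider the
Blaschke product $b(z)=z^{N-2}(z^2-r)/(1-rz^2)$. On the unit circle
$\operatorname{Im}b$ changes sign at $N$ pairs of antipodal points, which define
$N$ lines. The expansion
$\sgn\operatorname{Im}b=\frac4\pi\sum_{j\text{ odd}}\operatorname{Im}(b^j)/j$ has
lowest frequency $N-2$. So for these lines, and for their product with
$\R^{n-2}$, the weighting $\sigma$ has order $N-2>n$. It is fair by
Proposition~\ref{prop_fair}, but the arrangement is not a Coxeter arrangement.
\end{example}

\section{Intrinsic volumes}
\label{sec_intrinsic}

The first intrinsic volume $V_1$ is a valuation on compact convex sets. It is
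monotone, additive under Minkowski sums and homogeneous of degree one;
see~\cite{Schneider}.

We use the expansion in terms of Herb's $2$-structures~\cite{Herb}, in the form
given in \cite[Proposition~2.2 and Theorem~2.5]{EMR2}. A Coxeter arrangement
$\Hf$ has a family of subarrangements $\Hf_\varphi$, all conjugate under $W$.
Each is an orthogonal product of arrangements of types $A_1$ and $I_2(2^k)$ with
$k\geq2$, and possibly an empty arrangement. There are signs $\epsilon(\varphi)$
such that every valuation $\psi$ on closed convex polyhedral cones satisfies
\begin{equation}
\sum_T(-1)^T\psi(\overline T)
=\sum_\varphi\epsilon(\varphi)\sum_C(-1)^C\psi(\overline C),
\label{eq_two_structures}
\end{equation}
where $C$ runs over the chambers of $\Hf_\varphi$. In particular
$\sigma=\sum_\varphi\epsilon(\varphi)\sigma_\varphi$ outside the hyperplanes,
where $\sigma_\varphi$ is the sign function of $\Hf_\varphi$.

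\begin{theorem}
\label{thm_width}
Let $\Hf$ be a nonempty Coxeter arrangement with $-\id\notin W$. Then there is a
point $a\neq0$ such that
$\sum_T(-1)^TV_1(\overline T\cap\Ball(a,R))\neq0$ for all $R>\|a\|$ close enough
to $\|a\|$.
\end{theorem}

\begin{proof}
Let $U_\varphi$ be the span of the normal vectors of $\Hf_\varphi$. These spaces
all have the same dimension. They are proper subspaces of $V$, because the groups
of types $A_1$ and $I_2(2^k)$ contain $-\id$ whereas $W$ does not. For a subspace
$U$ let $\sigma_U$ be the sum of $\epsilon(\varphi)\sigma_\varphi$ over all
$\varphi$ with $U_\varphi=U$. Since $\sigma=\sum_U\sigma_U$, some $\sigma_U$ is
nonzero on a nonempty open set. This function is invariant under translation by
$U^\perp$. Hence we can choose $a\in U$ such that $\sigma_U(a)\neq0$, such that
$a$ lies in no $U_\varphi$ other than $U$, and such that $a$ lies on no
hyperplane of any $\Hf_\varphi$ with $U_\varphi=U$.

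For $\delta\geq0$ let $B_\delta$ be the ball with center $a$ and radius
$R=\sqrt{\|a\|^2+\delta^2}$. It is defined by $\|x\|^2-2(a,x)\leq\delta^2$. For a
chamber $C$ of some $\Hf_\varphi$ set $f_C(\delta)=V_1(\overline C\cap B_\delta)$.
There are two cases.

\emph{Case 1: $(a,x)>0$ for some $x\in C$.} Then $\dist(a,C)<\|a\|$. Since $C$ is
convex and $V_1$ is monotone and Minkowski linear, the function
$R\mapsto V_1(\overline C\cap\Ball(a,R))$ is concave for $R>\dist(a,C)$. It is
therefore Lipschitz near $R=\|a\|$, and $f_C(\delta)-f_C(0)=O(\delta^2)$.

\emph{Case 2: $(a,x)\leq0$ for all $x\in C$.} As $C$ is invariant under
translation by $U_\varphi^\perp$, we have $a\in U_\varphi$, and so $U_\varphi=U$.
Every extreme ray of the pointed cone $\overline C\cap U$ is normal to a
hyperplane of $\Hf_\varphi$, and so it is not orthogonal to $a$. Hence there is
$\kappa>0$ such that $(a,x)\leq-\kappa\|x_U\|$ on $\overline C$, where $x_U$ is
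the projection of $x$ on $U$. Points of $\overline C\cap B_\delta$ thus satisfy
$\|x\|^2+2\kappa\|x_U\|\leq\delta^2$. So this set contains the ball of radius
$\delta$ in $U^\perp$ and lies within distance $\delta^2/(2\kappa)$ of it. We
conclude that $f_C(\delta)-f_C(0)=v\delta+O(\delta^2)$, where $v>0$ is the first
intrinsic volume of the unit ball of $U^\perp$.

Now fix $\varphi$ with $U_\varphi=U$ and sum $(-1)^C$ over the chambers in
Case~2. The sum is a product over the factors of $\Hf_\varphi$. For a factor of
type $A_1$ only the half-line opposite to $a$ occurs. For a factor of type
$I_2(2m)$ there occur $2m-1$ consecutive sectors, and the middle one contains the
projection of $-a$. The contributions are $-1$ and $(-1)^{m-1}$, respectively,
times the sign function of the factor at $a$. Thus the sum is
$\eta\,\sigma_\varphi(a)$, where the sign $\eta$ depends only on the type of
$\Hf_\varphi$ and hence not on $\varphi$.

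Let $F(\delta)=\sum_T(-1)^TV_1(\overline T\cap B_\delta)$.
Applying~\eqref{eq_two_structures} to the valuation
$\psi(X)=V_1(X\cap B_\delta)$, we obtain
\[
F(\delta)=F(0)+\eta\,v\,\sigma_U(a)\,\delta+O(\delta^2).
\]
The coefficient of $\delta$ is nonzero, so $F(\delta)\neq0$ for all small
$\delta>0$.
\end{proof}

This proves Theorem~\ref{thm_negative}(i). If $N>n$ and $-\id\in W$, then the
alternating sums of all intrinsic volumes vanish by
\cite[Theorem~3.5 and Corollary~3.7]{EMR2}. We obtain a complete classification.

\begin{corollary}
Let $\Hf$ be a Coxeter arrangement with $N>n$. The alternating sums of all the
intrinsic volumes of the slices vanish for every ball containing the origin if
and only if $-\id\in W$.
\end{corollary}

For example, five equally spaced planes through a line in $\R^3$ share the volume
and the surface area of every such ball equally, but not always the mean width.

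\section{Dissections}
\label{sec_dissection}

By a \emph{dissection} of a ball $B$ we mean convex bodies $C_1,\ldots,C_m$ with
nonempty interiors and isometries $g_1,\ldots,g_m$ such that, almost everywhere,
$\sum_i\one_{C_i}$ and $\sum_i\one_{g_iC_i}$ are the indicator functions of
$B\cap\{\sigma=1\}$ and $B\cap\{\sigma=-1\}$, respectively.

We recall some notions from \cite[Sections~3 and~4]{EMR}. The \emph{even
restricted arrangement} $\Hf_e$ consists of those hyperplanes $H_e\cap H_f$ of
$H_e$ that lie on an even number of members of $\Hf$. These are the hyperplanes
along which the restriction of $Q(x)/(x,e)$ to $H_e$ vanishes to odd order. Hence
$|\Hf_e|\equiv N-1\bmod2$, and the jump of $\sigma$ across $H_e$ is $\pm2$ times
the sign function of $\Hf_e$. Repeating this construction until the arrangement
is empty, we obtain a flag $V\supset L_1\supset\cdots\supset L_r$ with
$r\equiv N\bmod2$. The arrangement $\Hf$ is \emph{even} if every such flag ends
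with $L_r=\{0\}$. A Coxeter arrangement is even if and only if $-\id\in W$
\cite[Lemma~4.3 and Corollary~4.7]{EMR}.

Call a point $a$ \emph{generic} if its distances to the distinct intersections of
hyperplanes of $\Hf$, together with $V$ and $\{0\}$, are distinct. This excludes
finitely many quadrics. The following result implies
Theorem~\ref{thm_negative}(ii). The invariant in its proof is modeled on the flag
invariants of Hadwiger~\cite{Hadwiger}.

\begin{theorem}
Let $\Hf$ be a central arrangement with $N\equiv n\bmod2$ that is not even. If
$a$ is generic and $R\geq\|a\|$ then the ball $B=\Ball(a,R)$ has no dissection.
\end{theorem}

\begin{proof}
Choose a flag $L_1\supset\cdots\supset L_r$ as above with $L_r\neq\{0\}$. By
parity we have $\dim L_r\geq2$. The distances $d_i=\dist(a,L_i)$ satisfy
$0<d_1<\cdots<d_r<R$. Let $S$ be the boundary of $B$.

Call a function on an affine subspace $L$ \emph{polyhedral} if it is constant on
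each region of some finite arrangement of affine hyperplanes of $L$. We identify
functions that agree almost everywhere. Let $L'$ be a hyperplane of $L$ that
misses the point of $L$ closest to $a$. The \emph{jump} $J_{L'}f$ is the value of
$f$ on the side of $L'$ containing that point, minus its value on the other side.
It is a polyhedral function on $L'$, and it is zero for all but finitely many
$L'$. For a polyhedral function $f$ on $V$ define
\[
\Theta(f)=\sum_{L'_1\supset\cdots\supset L'_r}\ \int_{L'_r\cap S}
J_{L'_r}\cdots J_{L'_1}f,
\]
where the sum runs over all flags of affine subspaces such that $L'_i$ has
codimension $i$ and distance $d_i$ from $a$. The functional $\Theta$ is linear
and invariant under the isometries that fix $a$.

Each $L'_i\cap S$ is a sphere of positive dimension, and $L'_i$ meets the
preceding sphere transversally. So if $f$ vanishes almost everywhere on $S$ then,
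by induction, its $i$th jump vanishes almost everywhere on $L'_i\cap S$. Thus
$\Theta(f)$ depends only on the restriction of $f$ to $S$, up to sets of area
zero.

For $f=\sigma$, only flags of intersections of hyperplanes of $\Hf$ contribute.
Since $a$ is generic, the only such flag with distances $d_i$ is the chosen one,
and its iterated jump is the constant $\pm2^r$. Hence $\Theta(\sigma)\neq0$.

Suppose that a dissection exists. The $2m$ convex bodies $C_i$ and $g_iC_i$ have
disjoint interiors and cover $B$. Separating each of them from the others by
hyperplanes, we can write $C_i=B\cap P_i$ and $g_iC_i=B\cap P'_i$ with convex
polyhedra $P_i$ and $P'_i$. The polyhedral functions $\sigma$ and
$\sum_i(\one_{P_i}-\one_{P'_i})$ agree almost everywhere on $B$, and therefore
almost everywhere on $S$.

We claim that $\Theta(\one_{P_i})=\Theta(\one_{P'_i})$. Both numbers are zero if
$C_i$ and $g_iC_i$ both meet $S$ in sets of area zero. Otherwise we may assume by
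symmetry that $C_i\cap S$ has positive area. Its image under $g_i$ lies in the
sphere $g_iS$. It also lies in the boundary of $g_iC_i$, which is covered by $S$
and finitely many hyperplanes. This forces $g_iS=S$. So $g_i$ fixes $a$ and
$S\cap P'_i=S\cap g_iP_i$, which proves the claim. Summing over $i$ gives
$\Theta(\sigma)=0$, a contradiction.
\end{proof}

\section{Concluding remarks}
\label{sec_concluding}

Differentiating Theorem~\ref{thm_main} with respect to $R$ shows that, when $N-n$
is even and nonnegative, the canonical weights also share the bounding sphere
equally. This extends the crust theorem of \cite[Section~8]{EMR} to arbitrary
arrangements. Since the arrangement is arbitrary, a linear change of variables
also gives Theorem~\ref{thm_main} for the translates and dilates of any
ellipsoid.

Proposition~\ref{prop_fair} decides whether a given distribution of the chambers
among several people shares all balls containing the origin equally: one applies
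it to the differences of the indicator functions of the shares. If $n$ is odd
then any two shares must be antipodal, so at most two people can be served. In
even dimensions the number can be large.

\begin{example}
Let $G$ be the binary tetrahedral group, of order $24$, acting on the quaternions
by left multiplication. It contains $-\id$ and is a subgroup of the Coxeter
groups of types $F_4$ and $H_4$. The first nonconstant binary form invariant
under $G$ has degree $6$, so every $G$-invariant polynomial on $\R^4$ of degree
at most $4$ is a polynomial in $\|x\|^2$. By Proposition~\ref{prop_fair}, every
$G$-invariant weighting with mean zero is fair. Giving each person one $G$-orbit
of chambers, we share the ball equally among $48$ people in type $F_4$ and among
$600$ people in type $H_4$.
\end{example}

We end with two questions. First, suppose that a convex body $K$ has the
following property: every central arrangement with $N-n$ positive and even admits
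positive weights for which the weighted alternating sum vanishes on all
translates of $K$ containing the origin. For $n\geq2$, must $K$ be an ellipsoid?
Second, in the situation of Theorem~\ref{thm_negative} the intrinsic volumes
$V_0$, $V_{n-1}$ and $V_n$ are shared equally, while $V_1$ is not. What happens
for $2\leq j\leq n-2$?

\end{document}
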